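\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj}{The $2s$ conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\tK}{\widetilde K}

\begin{document}

\title{The $2s$ conjecture for general linear methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $2s$ conjecture says that a time discretization with $s$ stages and order at least two has strong stability preserving coefficient at most $2s$. It is known for linear multistep methods, and was recently proved for Runge--Kutta methods. We prove it for all general linear methods. We show moreover that, beyond this threshold, every zero-stable method has exponentially growing solutions, whatever the signs of its coefficients. The constant $2s$ is optimal exactly for orders two and three. The proof combines a Perron--Frobenius theorem for matrix series with coefficients of both signs and an inequality for random walks on periodic sets.
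\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real normed space, and let $F:X\to X$ satisfy the forward Euler condition
\begin{equation}\label{FE}
\|v+\tau F(v)\|\le\|v\|\qquad\text{for all }v\in X,
\end{equation}
where $\tau>0$ is fixed. A numerical method for $u'=F(u)$ is called strong stability preserving (SSP) if it inherits this monotonicity for all step sizes $h\le\cC\tau$, for some $\cC>0$ depending only on the method. The largest such $\cC$ is its \emph{SSP coefficient}. These methods are a standard tool for hyperbolic conservation laws \cite{GKS11}. The backward Euler method has $\cC=\infty$, but no method of order greater than one does \cite{Sp83}. This paper determines how large $\cC$ can be for such a method with a given number of stages.

A \emph{general linear method} with $s$ stages and $k$ inputs is given by real matrices $A,U,B,V$ of sizes $s\times s$, $s\times k$, $k\times s$ and $k\times k$. Its solutions are the sequences $x_n\in X^k$, $Y_n\in X^s$ with
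\begin{equation}\label{GLM}
Y_n=Ux_n+hAF(Y_n),\qquad x_{n+1}=Vx_n+hBF(Y_n).
\end{equation}
Here $F$ acts on each component, and the norm of a tuple is the largest norm of a component. The class contains Runge--Kutta methods, linear multistep methods, multistep Runge--Kutta methods and peer methods, whether explicit or fully implicit. Numerical searches have led to the following expectation; see \cite{FS,KMG} for Runge--Kutta methods, and \cite{GKS09,GKS11} and \cite[Section 2.2]{GGH} for the general case.

\begin{conj}
A general linear method with $s$ stages and order at least two has $\cC\le 2s$.
\end{conj}

Many useful methods have negative coefficients and $\cC=0$, and yet their solutions stay bounded under a restriction $h\le\gamma\tau$ \cite{HRS,HMS09}. We call such a $\gamma$ a \emph{boundedness coefficient} (see Section 2.1). Every positive $\gamma\le\cC$ is one. Our first theorem covers this weaker notion too.

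\begin{thm}\label{thm2s}
Every boundedness coefficient of a general linear method with $s$ stages and order at least two is at most $2s$. In particular, the $2s$ conjecture holds.
\end{thm}

The bound can be refined in terms of the abscissae $c_1,\dots,c_s$ of the stages. Their images cut the circle $\bR/\bZ$ into at most $s$ arcs. Let $\kappa(c)$ be the sum of the squares of the lengths of these arcs, so that $2/\kappa(c)\le 2s$. Our second theorem shows that stability is lost completely above $2/\kappa(c)$.

\begin{thm}\label{thmgrowth}
Consider a zero-stable general linear method of order at least two, and let $h/\tau>2/\kappa(c)$. Then there are a globally Lipschitz map $F:\bR^N\to\bR^N$, satisfying \eqref{FE} in the maximum norm, and a solution of \eqref{GLM} such that $\|x_n\|\ge a\theta^n$ for all $n\ge0$, where $a>0$ and $\theta>1$.
\end{thm}

Let $\Gamma(s,p,q)$ be the supremum of the boundedness coefficients of all methods with $s$ stages, order at least $p$ and stage order at least $q$. The number of inputs is arbitrary. We write $\Gamma(s,p)$ if no condition is put on the stage order.

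\begin{thm}\label{thmsharp}
The following hold for every $s\ge1$.
\begin{enumerate}
\item $\Gamma(s,2)=\Gamma(s,3)=2s$. The first supremum is attained and the second is not.
\item $\Gamma(s,p)<2s$ for $p\ge4$.
\item $\dfrac{s}{24q+51}\le\Gamma(s,q+1,q)\le\dfrac{12s}{q+3}$ for $q\ge2$.
\end{enumerate}
The same statements hold for SSP coefficients.
\end{thm}

Several cases of the conjecture were known. Lenferink \cite{Len} proved $\cC\le2$ for linear multistep methods, and Hundsdorfer and Ruuth \cite{HR} extended this bound to multistep methods with starting procedures. Kocsis and N\'emeth \cite{KN} treated diagonally implicit Runge--Kutta methods. The case of all Runge--Kutta methods was settled very recently; see Yu, Zhu and Weng \cite{YZW}, who use phase-type distributions, and Gottlieb, Grant, Horesh, L\'oczi, Shinnar and Trager \cite{GGH}. The analogous bound for linear autonomous problems is false \cite{LK}, so the conjecture cannot be read off from the stability function.

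The results for Runge--Kutta methods start from nonnegative coefficients. In the setting of Theorems \ref{thm2s} and \ref{thmgrowth}, nonnegativity has to be proved. We eliminate the inputs and write each stage as an infinite signed combination of forward Euler steps from present and past stages. If there is no exponentially growing solution, then Theorem \ref{thmPF} forces the weights to be nonnegative on some closed set of stages. For linear multistep methods, this link between boundedness and nonnegativity is due to Hundsdorfer, Mozartova and Spijker \cite{HMS12}. The weights then define a random walk on a periodic subset of $\bR$, and the order conditions fix the first two moments of its jumps. Theorem \ref{thmgap} compares these moments. It is a periodic form of the argument of Aldous and Shepp \cite{AS} for the least variable phase-type distribution. Our test problems use sign vectors in the maximum norm, as in \cite{Kra,Sp07,HMS09}. We make them self-similar, so that one finite-dimensional problem serves for all $n$.

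Section 2 contains the definitions and attaches a rational matrix to each method. Section 3 proves the two technical results. Theorems \ref{thm2s} and \ref{thmgrowth} are proved in Section 4, and Theorem \ref{thmsharp} in Section 5.

\section{Preliminaries}

\subsection{General linear methods}
For background see \cite{But,GKS11}. The vector with all entries equal to one is denoted by $\one$.

\subsubsection{Order and abscissae}
A method is \emph{zero-stable} if the powers of $V$ are bounded. We only use the order conditions that come from the equation $u'=\lambda u$, with $z=h\lambda$.

\begin{defn}
A method has \emph{order at least $p\ge1$} if there is a vector $w(z)$, holomorphic near $0$ with real Taylor coefficients, such that $Uw(0)=\one$ and
\begin{equation}\label{order}
(e^zI-V)w(z)=zBy(z)+O(z^{p+1}),\qquad\text{where }y(z):=(I-zA)^{-1}Uw(z).
\end{equation}
The \emph{abscissae} are $c_i:=y_i'(0)$. The \emph{stage order} is at least $q$ if $y_i(z)=e^{c_iz}+O(z^{q+1})$ for all $i$.
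\end{defn}

A preconsistent method of order $p$ in the usual sense satisfies \eqref{order}, with $w(z)$ given by its starting procedure. Our upper bounds therefore apply to the usual notion of order. The examples giving our lower bounds have order $p$ in the usual sense as well. The stage order is always at least one.

\subsubsection{Monotonicity and boundedness}
We use the following notion from \cite{HMS09}, restricted to norms.

\begin{defn}
A number $\gamma>0$ is a \emph{boundedness coefficient} if there is a constant $\mu$ with the following property. For all $X,F,\tau$ satisfying \eqref{FE} and all $0<h\le\gamma\tau$, every solution of \eqref{GLM}, of finite or infinite length, satisfies
\[
\|x_n\|\le\mu\|x_0\|\quad\text{and}\quad\|Y_n\|\le\mu\|x_0\|.
\]
\end{defn}

As is customary, the bound is required for every solution, and the stage equations are not assumed to be uniquely solvable. Strong stability preservation is the case $\mu=1$. The SSP coefficient is often defined algebraically, by writing the method as a convex combination of forward Euler steps. That condition also gives the bound with $\mu=1$ \cite{Sp07}. Allowing seminorms or convex functionals only makes the requirement stronger.

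\begin{lemma}\label{lembasic}
If $\gamma$ is a boundedness coefficient, then the method is zero-stable and $I+\gamma A$ is invertible.
\end{lemma}

\begin{proof}
Take $X=\bR$. The choice $F=0$ gives $x_n=V^nx_0$. The choice $F(v)=-v/\tau$, $h=\gamma\tau$, $x_0=0$ turns the stage equation into $(I+\gamma A)Y_0=0$, and boundedness forces $Y_0=0$.
\end{proof}

\subsection{The symbol of a method}
Throughout this subsection the method is zero-stable and has order at least $p\ge2$.

\subsubsection{Basic properties}
Let $\Omega:=\{\zeta\in\bC:|\zeta|>1\}\cup\{\infty\}$. The \emph{symbol} of the method is the real rational matrix
\[
K(\zeta):=A+U(\zeta I-V)^{-1}B.
\]
By zero-stability, $(\zeta I-V)^{-1}$ is holomorphic on $\Omega$ and has at most a simple pole at $1$. Solving \eqref{order} for $w$ and using $y=Uw+zAy$, we get
\begin{equation}\label{orderK}
y(z)=zK(e^z)y(z)+O(z^p).
\end{equation}
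The terms of degree $0$ and $1$ in \eqref{order} read $Vw(0)=w(0)$ and $w(0)+(I-V)w'(0)=B\one$. Since $w(0)\neq0$ and the eigenvalue $1$ of $V$ is semisimple, we have
\begin{equation}\label{Bone}
B\one\ne0.
\end{equation}

\subsubsection{Repeated stages}
A stage may be a copy of another stage, possibly from an earlier step. The values of $F$ at two such stages cannot be chosen independently, so we remove the copies.

\begin{lemma}\label{lemreduce}
There are a set of $m\le s$ stages, an $s\times m$ matrix $E(\zeta)$ and a real rational $m\times m$ matrix $\tK(\zeta)$ with the following properties.
\begin{enumerate}
\item Each row of $E$ has exactly one nonzero entry, of the form $\zeta^{-d}$ with $d\in\bZ_{\ge0}$. The rows of the chosen stages form the identity matrix.
\item $\tK$ is holomorphic on $\Omega$, has at most a simple pole at $1$, and $KE=E\tK$.
\item The vector $\tilde y$ of the chosen components of $y$ satisfies $\tilde y=z\tK(e^z)\tilde y+O(z^p)$.
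\item If $i\ne j$ and $d\in\bZ$, then row $i$ of $\tK$ is not $\zeta^{-d}$ times row $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{orderK}, the choice $E=I$, $\tK=K$ satisfies (1)--(3). Take a choice satisfying (1)--(3) with $m$ minimal, and suppose that (4) fails for $i,j,d$. After exchanging $i$ and $j$ if necessary, $d\ge0$. Let $D$ be the $(m-1)\times m$ matrix that deletes the $i$-th component. Let $E'$ be the $m\times(m-1)$ matrix with $DE'=I$ whose row $i$ is $\zeta^{-d}$ times its row $j$. Then $\tK=E'D\tK$. Hence $K':=D\tK E'$ satisfies $K(EE')=(EE')K'$, and (1) and (2) hold for $EE'$ and $K'$.

Applying $I-E'(e^z)D$ to (3) gives $\tilde y=E'(e^z)D\tilde y+O(z^p)$. Since $z\tK(e^z)$ is bounded near $0$, it follows that $D\tilde y=zK'(e^z)D\tilde y+O(z^p)$. This contradicts the minimality of $m$.
\end{proof}

We number the chosen stages $1,\dots,m$. For $r>0$ such that $I+r\tK$ is invertible on $\Omega$, we put
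\begin{equation}\label{defP}
P(\zeta):=r\tK(\zeta)\bigl(I+r\tK(\zeta)\bigr)^{-1}=\sum_{d\ge0}P_d\,\zeta^{-d},\qquad\zeta\in\Omega.
\end{equation}
When $h=r\tau$, the entry $(P_d)_{ij}$ is the weight with which a forward Euler step from stage $j$ enters stage $i$, $d$ steps later.

\begin{example}
The trapezoidal rule, written as a Runge--Kutta method, has two stages. The first row of its symbol is $\zeta^{-1}$ times the second. We obtain $m=1$ and $\tK=\frac{\zeta+1}{2(\zeta-1)}$. For $r=2$ this gives $P=\frac12(1+\zeta^{-1})$.
\end{example}

\begin{example}
The formula $u_n=\frac43u_{n-1}-\frac13u_{n-2}+\frac23hF(u_n)$ has one stage, and
\[
P(\zeta)=\frac{2r}{3+2r-4\zeta^{-1}+\zeta^{-2}}.
\]
The method has a negative coefficient, but all $P_d$ are positive when $r\le\frac12$; compare \cite{HRS}.
\end{example}

\section{Main technical results}

\subsection{A Perron--Frobenius theorem for signed matrix series}
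Let $P(\zeta)=\sum_{d\ge0}P_d\zeta^{-d}$ be a square real rational matrix that is holomorphic on $\Omega$. Its \emph{graph} has an edge $i\to j$ whenever the entry $P_{ij}$ is not identically zero. A graph with one vertex counts as strongly connected. With absolute values taken entrywise, put
\[
M(\theta):=\sum_{d\ge0}|P_d|\,\theta^{-d},\qquad\theta>1.
\]
The spectral radius is denoted by $\rho$.

\begin{thm}\label{thmPF}
Suppose that the graph of $P$ is strongly connected and that $\rho(M(\theta))\le1$ for all $\theta>1$.
\begin{enumerate}
\item $P$ has no pole on the unit circle, and $P_d$ decays exponentially.
\item If $P(1)\one=\one$, then every $P_d$ is nonnegative.
\end{enumerate}
\end{thm}

\begin{proof}
Every edge lies on a cycle. The product of the entries of $M(\theta)$ along a cycle of length $l$ is at most a diagonal entry of $M(\theta)^l$, hence at most $\rho(M(\theta))^l\le1$. Each factor is positive and does not decrease as $\theta\downarrow1$. Thus each factor stays bounded, and $M(1):=\sum_d|P_d|$ is finite. The rational matrix $P$ is then bounded on $\Omega$, which proves (1). By continuity, $\rho(M(1))\le1$.

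Now let $P(1)\one=\one$. Then $M(1)$ is nonzero and irreducible. By the Perron--Frobenius theorem \cite[Theorem 1.5]{Sen}, there is a positive row vector $\pi$ with $\pi M(1)=\rho(M(1))\pi$. Therefore
\[
\sum_{d\ge0}\pi\bigl(|P_d|-P_d\bigr)\one=\bigl(\rho(M(1))-1\bigr)\pi\one\le0.
\]
All the matrices $|P_d|-P_d$ are nonnegative, so they vanish.
\end{proof}

\subsection{An inequality for periodic random walks}

\begin{defn}
A \emph{walk} consists of a finite set $C$ of states, real positions $(c_i)_{i\in C}$, and nonnegative $C\times C$ matrices $P_0,P_1,\dots$ that decay exponentially and whose sum is irreducible and stochastic.
\end{defn}

We regard $(P_d)_{ij}$ as the probability of a transition from $c_i$ to $c_j-d$. Its \emph{jump} is
\[
\xi:=c_i-c_j+d,
\]
which may be negative. Let $\pi$ be the stationary distribution of $\sum_dP_d$. For a function $f$ of the transition, write
\[
\bE_if:=\sum_{j,d}(P_d)_{ij}f(i,j,d),\qquad\bE f:=\sum_i\pi_i\,\bE_if.
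\]
Under $\bE$, the states $i$ and $j$ have the same distribution. Put $\Lambda:=\{c_i:i\in C\}+\bZ$, and call the intervals between consecutive points of $\Lambda$ its \emph{gaps}. Let $\kappa$ be the sum of the squared lengths of the gaps in one period. By the Cauchy--Schwarz inequality, $\kappa\ge1/|C|$.

For $r>0$, define a matrix $H(z)=\sum_{l\ge0}H_lz^l$, holomorphic near $0$, by
\[
H(z)_{ij}:=\Bigl(1+\frac zr\Bigr)\sum_{d\ge0}(P_d)_{ij}\,e^{-z(c_i-c_j+d)}.
\]
We say that the walk has \emph{rate $r$ and order $p$} if there is a vector $u(z)=\one+u_2z^2+u_3z^3+\cdots$ with
\begin{equation}\label{walkorder}
H(z)u(z)=u(z)+O(z^{p+1}).
\end{equation}

\begin{thm}\label{thmgap}
A walk of rate $r$ and order $2$ satisfies $r\le2/\kappa$.
\end{thm}

Let $\psi:\bR\to\bR$ be a continuous function that is linear on each gap, with slope equal to the length of that gap. Then $\psi(t+1)=\psi(t)+\kappa$. Define the \emph{slack} of a transition by
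\[
\sigma:=\xi^2-\bigl(\psi(c_i)-\psi(c_j-d)\bigr).
\]
Call a transition \emph{regular} if $c_j-d$ is $c_i$ or the predecessor of $c_i$ in $\Lambda$.

\begin{lemma}\label{lemslack}
We have $\sigma\ge0$, with equality exactly for the regular transitions. Moreover, $\bE\sigma=\bE\xi^2-\kappa\,\bE\xi$.
\end{lemma}

\begin{proof}
If $\xi<0$, then $\sigma\ge\xi^2>0$ because $\psi$ is increasing. If $\xi\ge0$, let $\delta_1,\dots,\delta_l$ be the lengths of the gaps between $c_j-d$ and $c_i$. Then $\sigma=(\sum\delta_a)^2-\sum\delta_a^2$, which is nonnegative and vanishes exactly when $l\le1$. Since $i$ and $j$ have the same distribution,
\[
\bE\bigl(\psi(c_i)-\psi(c_j-d)\bigr)=\bE\bigl(\psi(c_i)-\psi(c_j)+\kappa d\bigr)=\kappa\,\bE d=\kappa\,\bE\xi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgap}]
We have $(H(z)\one)_i=(1+z/r)\,\bE_ie^{-z\xi}$. The coefficient of $z$ in \eqref{walkorder} gives $H_1\one=0$, that is,
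\begin{equation}\label{mean}
\bE_i\xi=1/r\qquad\text{for all }i\in C.
\end{equation}
The coefficient of $z^2$ gives $(I-H_0)u_2=H_2\one$. As $\pi H_0=\pi$, we get $0=\pi H_2\one=\frac12\bE\xi^2-\frac1r\bE\xi$. Thus $\bE\xi^2=2/r^2$, and Lemma \ref{lemslack} yields
\begin{equation}\label{slack}
0\le\bE\sigma=\frac2{r^2}-\frac\kappa r.
\end{equation}
This proves the theorem.
\end{proof}

\section{The $2s$ conjecture for general linear methods}

We say that a method is \emph{unstable at $r$} if the conclusion of Theorem \ref{thmgrowth} holds with $h=r\tau$. In that case it is unstable at every $r'>r$. Indeed, $(r/r')F$ satisfies \eqref{FE} by convexity, and it gives the same solutions with step size $r'\tau$.

\subsection{Proof of Theorems \ref{thm2s} and \ref{thmgrowth}}
Both theorems follow from the next statement, whose proof occupies Section 4.2.

\begin{prop}\label{propwalk}
Consider a zero-stable method of order at least $p\ge2$ and stage order at least $q\geq1$. Let $r>0$. Suppose that $I+rA$ is invertible and that the method is not unstable at $r$. Then there is a walk of rate $r$ and order $p$ whose states are some of the stages and whose positions are their abscissae. In \eqref{walkorder} one can take $u(z)=\one+O(z^{\min(p,q+1)})$.
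\end{prop}

Let $h/\tau>2/\kappa(c)$, and choose $r$ with $2/\kappa(c)<r\le h/\tau$ such that $I+rA$ is invertible. Suppose that the method is not unstable at $r$, and take the walk of Proposition \ref{propwalk}. Deleting abscissae can only merge arcs, so $\kappa\ge\kappa(c)$. Theorem \ref{thmgap} gives $r\le2/\kappa(c)$, a contradiction. Hence the method is unstable at $r$, and therefore at $h/\tau$. This proves Theorem \ref{thmgrowth}.

If $\gamma$ is a boundedness coefficient, then the method is zero-stable by Lemma \ref{lembasic}, and it is not unstable at $\gamma$. So $\gamma\le2/\kappa(c)\le2s$, which proves Theorem \ref{thm2s}.

\begin{remark}
The proof gives $\gamma\le2s'$, where $s'$ is the number of distinct abscissae modulo $1$. For example, a method with integer abscissae has $\gamma\le2$, however many stages it has.
\end{remark}

\subsection{Proof of Proposition \ref{propwalk}}
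We keep the hypotheses of the proposition and the notation of Lemma \ref{lemreduce}.

Let $X$ be a finite-dimensional real vector space, and let $T$ be a linear operator on $X$ with spectrum in $\Omega$. Any real rational matrix that is holomorphic on $\Omega$ can be evaluated entrywise at $T$. The result acts on tuples of vectors of $X$.

\begin{lemma}\label{lemorbit}
For $\varphi\in X^m$, put
\[
v:=\tK(T)\varphi,\qquad x:=(TI-V)^{-1}BE(T)\varphi.
\]
If $hF(T^nv_i)=T^n\varphi_i$ for all $n\in\bZ$ and $1\le i\le m$, then $x_n=T^nx$, $Y_n=T^nE(T)v$ is a solution of \eqref{GLM}.
\end{lemma}

\begin{proof}
By Lemma \ref{lemreduce}(1), $hF(Y_n)=T^nE(T)\varphi$. Hence $Vx_n+hBF(Y_n)=T^{n+1}x$ and
\[
Ux_n+hAF(Y_n)=T^nK(T)E(T)\varphi=T^nE(T)\tK(T)\varphi=Y_n.\qedhere
\]
\end{proof}

\begin{lemma}\label{leminvertible}
The matrix $I+r\tK$ is invertible on $\Omega$.
\end{lemma}

\begin{proof}
For $t\in\bR$, the function $f_t:=\det(I+t\tK)$ is holomorphic on $\Omega$. We have $(I+rK)E=E(I+r\tK)$, and $E(\zeta)$ is injective. If $f_r$ vanished identically, then so would $\det(I+rK)$, whose value at $\infty$ is $\det(I+rA)\neq0$. So $f_r$ is not identically zero.

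Suppose that $f_r$ has a zero in $\Omega$. By Hurwitz's theorem, so does $f_t$ for all $t$ near $r$. Both $f_t(\infty)$ and $\det(I+tA)$ are nonzero polynomials in $t$. We can therefore find $t\in(0,r)$, a finite $\zeta\in\Omega$ and $\varphi\in\bC^m\setminus\{0\}$ such that $I+tA$ is invertible and $\varphi=-t\tK(\zeta)\varphi$.

Take $X=\bC=\bR^2$, let $T$ be multiplication by $\zeta$, and put $h=r\tau$ and $F=-(t/h)\,\mathrm{id}$. Then \eqref{FE} holds in every norm, and Lemma \ref{lemorbit} applies. We have $v=-\varphi/t\ne0$, so $Y_0\ne0$. Since $(I+tA)Y_0=Ux$, also $x\ne0$. Thus the method is unstable at $r$, contrary to the hypothesis.
\end{proof}

Hence $P$ is defined by \eqref{defP}, and we let $M(\theta)$ be as in Section 3.1. A \emph{closed class} is a strongly connected component of the graph of $P$ from which no edge leaves. Every vertex has a path to a closed class. A subscript $C$ denotes restriction to the indices in $C$.

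\begin{lemma}\label{lemclass}
There is a closed class $C$ with $\rho(M_C(\theta))\le1$ for all $\theta>1$.
\end{lemma}

\begin{proof}
Suppose not. The entries of $M(\theta)$ are nonincreasing in $\theta$. So for all $\theta>1$ close enough to $1$, every closed class $C$ has $\rho(M_C(\theta))>1$. We choose such a $\theta$ for which, in addition,
\begin{equation}\label{generic}
BE(\theta)\ne0\quad\text{and}\quad\tK_i(\theta)\ne\theta^d\tK_j(\theta)\quad(i\ne j,\ d\in\bZ),
\end{equation}
where $\tK_i$ is row $i$ of $\tK$. These conditions exclude only countably many $\theta$, by Lemma \ref{lemreduce}(4) and because $BE(1)\one=B\one\neq0$ by \eqref{Bone}. We now construct an exponentially growing solution.

\emph{Step 1: there is a positive vector $\eta$ with $(M(\theta)\eta)_i>\eta_i$ for all $i$.}
On each closed class, take a Perron eigenvector. Treat the other vertices in order of increasing distance to the union of the closed classes. For such a vertex $i$, pick an edge $i\to j$ with $j$ at smaller distance, and choose $0<\eta_i<M(\theta)_{ij}\eta_j$.

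\emph{Step 2: the space.}
Let $X$ be the space of real functions on $(\bZ/L\bZ)\times\{1,\dots,m\}$ with the maximum norm, and put
\[
(Tf)(l,i):=\theta f(l-1,i).
\]
Then $T/\theta$ is an isometry, and $\theta$ is an eigenvalue of $T$. Define $g\in X^m$ by
\[
g_j(d,i):=\eta_j\operatorname{sgn}(P_d)_{ij},\qquad0\le d<L,
\]
and let $v:=P(T)g$. Since $(T^{-d}g_j)(0,i)=\theta^{-d}g_j(d,i)$, we have
\[
v_i(0,i)\ge(M(\theta)\eta)_i-2\sum_{d\ge L}\theta^{-d}(|P_d|\eta)_i.
\]
For $L$ large, the right side exceeds $\eta_i\ge\|g_i\|$ for every $i$. Fix such an $L$. Then the open set
\[
W:=\bigl\{g\in X^m:\|g_i\|<\|(P(T)g)_i\|\text{ for all }i\bigr\}
\]
is not empty.

\emph{Step 3: separating the stages.}
For $g\in W$, put $v:=P(T)g$ and
\[
\varphi:=r(g-v)=r\bigl(I+r\tK(T)\bigr)^{-1}g.
\]
Then $v=\tK(T)\varphi$, and $g\mapsto\varphi$ is the restriction of a linear automorphism of $X^m$. Consider the linear conditions on $\varphi$ given by $BE(T)\varphi=0$ and by $v_i=T^dv_j$, where $i\ne j$ and $d\in\bZ$. Each defines a proper subspace. This follows from \eqref{generic}, by taking the components of $\varphi$ in the $\theta$-eigenspace of $T$. Countably many proper subspaces cannot cover a nonempty open set, so we can fix $g\in W$ for which none of these conditions holds. Then the vector $x$ of Lemma \ref{lemorbit} is nonzero. Since $v_i\neq0$ and $\|T^nv_i\|=\theta^n\|v_i\|$, the points $T^nv_i$ ($n\in\bZ$, $1\le i\le m$) are pairwise distinct.

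\emph{Step 4: the vector field.}
Choose closed balls $D_i$ centred at $v_i$ such that $\|f\|>\|g_i\|$ for $f\in D_i$, and such that the sets $T^nD_i$ are pairwise disjoint. Small balls will do, because a comparison of norms leaves only finitely many differences of exponents to consider. Let $\chi_i:X\to[0,1]$ be a Lipschitz function supported in $D_i$ with $\chi_i(v_i)=1$. Put
\[
G(f):=\sum_{n\in\bZ}\sum_{i=1}^m\chi_i(T^{-n}f)\,T^ng_i,\qquad F(f):=\frac{G(f)-f}{\tau}.
\]
The summands have disjoint supports. As $T/\theta$ is an isometry, their Lipschitz constants do not depend on $n$, and $\|G(f)\|\le\|f\|$ for all $f$. So $F$ is globally Lipschitz and satisfies \eqref{FE}. For $h=r\tau$ we have
\[
hF(T^nv_i)=rT^n(g_i-v_i)=T^n\varphi_i.
\]
Lemma \ref{lemorbit} gives a solution with $\|x_n\|=\theta^n\|x\|$ and $x\neq0$. Thus the method is unstable at $r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propwalk}]
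Let $C$ be the class of Lemma \ref{lemclass}. By Theorem \ref{thmPF}(1), $P_C$ is holomorphic at $1$ and its coefficients decay exponentially. Put $\hat y:=z\tK(e^z)\tilde y$, so that $\hat y=\tilde y+O(z^p)$ by Lemma \ref{lemreduce}(3). Applying the identity $P(I+r\tK)=r\tK$, at $\zeta=e^z$, to the vector $(z/r)\tilde y$ gives
\[
P(e^z)\Bigl(\frac zr\,\tilde y+\hat y\Bigr)=\hat y.
\]
Since $C$ is closed, the rows in $C$ involve only the columns in $C$. Therefore
\begin{equation}\label{classorder}
\Bigl(1+\frac zr\Bigr)P_C(e^z)\,\hat y_C=\hat y_C+O(z^{p+1}).
\end{equation}
At $z=0$ this says $P_C(1)\one=\one$. By Theorem \ref{thmPF}(2), the coefficients of $P_C$ are nonnegative. Together with the abscissae $(c_i)_{i\in C}$ they form a walk. Finally, put $u_i(z):=e^{-c_iz}\hat y_i(z)$. Then $u_i(z)=1+O(z^{\min(p,q+1)})$, and \eqref{classorder} becomes \eqref{walkorder}.
\end{proof}

\section{Methods of higher order}

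We now prove Theorem \ref{thmsharp}. The lower bounds are obtained for SSP coefficients and the upper bounds for boundedness coefficients, so both versions of the theorem follow. By Lemma \ref{lembasic}, Proposition \ref{propwalk} applies whenever $r$ is a boundedness coefficient.

\subsection{Lower bounds}
All our examples are linear multistep methods applied with step size $h/s$.

\begin{lemma}\label{lemLMM}
Let $r>0$ and $p\ge1$. Suppose that $a_0,\dots,a_k\ge0$ satisfy
\begin{equation}\label{moments}
\sum_{d=0}^ka_d\,d^j=\frac{j!}{r^j}\qquad(0\le j\le p).
\end{equation}
Then for every $s$ there is a method with $s$ stages, order and stage order at least $p$, and $\cC\ge sr$.
\end{lemma}

\begin{proof}
Note that $\sum_d a_d=1$ and $a_0<1$. Consider the one-stage method with inputs $x^{(1)},\dots,x^{(k)}$, stage equation
\[
Y=a_0\Bigl(Y+\frac hrF(Y)\Bigr)+\sum_{d=1}^ka_dx^{(d)},
\]
and outputs $Y+\frac hrF(Y),x^{(1)},\dots,x^{(k-1)}$. If $h\le r\tau$, then $\|Y+\frac hrF(Y)\|\le\|Y\|$ by convexity. So the stage and the outputs have norm at most $\max_d\|x^{(d)}\|$.

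Condition \eqref{moments} says that $(1+z/r)\sum_da_de^{-dz}=1+O(z^{p+1})$, which is the condition for the underlying linear multistep method to have order $p$. With $w_d(z)=(1+z/r)e^{-dz}$, it gives $y(z)=1+O(z^{p+1})$ and \eqref{order}. Taking $s$ steps of size $h/s$ as one step, we obtain the required method, with abscissae $0,\frac1s,\dots,\frac{s-1}s$.
\end{proof}

\subsubsection{Orders two and three}
For $p=2$, take $r=2$ and $a_0=a_1=\frac12$. This gives $\cC=2s$.

For $p=3$, it is known that multistep methods approach the value $2$ \cite{Len}. Here is an explicit family. For $k\ge4$, put
\[
r=\frac{k+1+\sqrt{k^2-4k+1}}{k},\qquad a_1=\frac{rk-2}{r^2(k-1)},\qquad a_k=\frac{2-r}{r^2k(k-1)},
\]
and $a_0=1-a_1-a_k$, with all other $a_d$ zero. Then \eqref{moments} holds for $j\le2$ by substitution. For $j=3$ it follows from the relation $kr^2-2(k+1)r+6=0$ and the vanishing of $d(d-1)(d-k)$ on $\{0,1,k\}$. Since $1<r<2$, we have $a_1,a_k>0$ and $a_0\ge1-1/r>0$. As $k\to\infty$, $r\to2$. With Theorem \ref{thm2s}, this shows that $\Gamma(s,2)=\Gamma(s,3)=2s$.

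\subsubsection{Arbitrary order}
We use the duality between multistep methods and nonnegative polynomials, as in \cite{NK}. We also need the $L^1$ form of Newman's inequality, due to Borwein and Erd\'elyi \cite{BE}: if $\lambda_0,\dots,\lambda_p>-1$ are distinct and $R$ is a real linear combination of the functions $x^{\lambda_j}$, then
\[
\int_0^1|xR'(x)|\,dx\le\Bigl(1+12\sum_{j=0}^p(\lambda_j+1)\Bigr)\int_0^1|R(x)|\,dx.
\]
Let $f$ be a real polynomial of degree at most $p$. Take $R(x)=f((1-x^\varepsilon)/\varepsilon)$, substitute $x=e^{-t}$ and let $\varepsilon\downarrow0$. By dominated convergence,
\begin{equation}\label{markov}
\int_0^\infty|f'|e^{-t}dt\le(12p+13)\int_0^\infty|f|e^{-t}dt.
\end{equation}

Put $r=1/(24p+27)$, and suppose that $f\ne0$ is nonnegative on $r\bZ_{\ge0}$. For $rd\le t\le r(d+1)$, the negative part of $f$ satisfies $f_-(t)\le\int_{rd}^t|f'|$. Integration gives $\int_0^\infty f_-e^{-t}dt\le r\int_0^\infty|f'|e^{-t}dt$. Hence, by \eqref{markov},
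\[
\int_0^\infty fe^{-t}dt\ge\bigl(1-2r(12p+13)\bigr)\int_0^\infty|f|e^{-t}dt>0.
\]
By the separation theorem, the vector $(j!)_{0\le j\le p}$ therefore lies in the convex cone generated by the vectors $((rd)^j)_{0\le j\le p}$, $d\in\bZ_{\ge0}$. This is \eqref{moments}. Taking $p=q+1$ in Lemma \ref{lemLMM} proves the lower bound in Theorem \ref{thmsharp}(3).

\subsection{Upper bounds}
Let $S$ be the permutation matrix of the cycle $i\mapsto i-1$ on $\bZ/s\bZ$, and put
\[
H^*(z):=\frac12\Bigl(1+\frac z{2s}\Bigr)\bigl(I+e^{-z/s}S\bigr).
\]
Every row sum and every column sum of $H^*(z)$ equals
\begin{equation}\label{limit}
\frac12\Bigl(1+\frac z{2s}\Bigr)\bigl(1+e^{-z/s}\bigr)=1+\frac{z^3}{24s^3}+O(z^4).
\end{equation}

\subsubsection{Order three}

\begin{prop}\label{propthree}
No walk with at most $s$ states has rate $2s$ and order $3$.
\end{prop}

\begin{proof}
For such a walk, \eqref{slack} and $\kappa\ge1/s$ force $\kappa=1/s$ and $\bE\sigma=0$. So there are $s$ states, equally spaced modulo $1$, and all transitions of positive probability are regular. By \eqref{mean}, the jumps $0$ and $1/s$ each have probability $\frac12$ from every state. Thus $H=H^*$ when the states are numbered cyclically. Summing the components of \eqref{walkorder} with $p=3$ now contradicts \eqref{limit}.
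\end{proof}

\subsubsection{Order four}
In the third order examples above, rare long jumps adjust the third moment at little cost to the second. The fourth order condition rules this out.

\begin{prop}\label{propfour}
The rates of the walks of order $4$ with at most $s$ states have supremum less than $2s$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of such walks with $r\to2s$. Limits refer to this sequence, and constants may depend on $s$. Since $1/s\le\kappa\le2/r$, we have $\kappa\to1/s$. So eventually there are exactly $s$ gaps in a period, and all their lengths tend to $1/s$. Number the states cyclically, so that $\pi_1\ge1/s$.

Let $\delta_-$ and $\delta_+$ be the smallest and largest gap lengths, and let $J$ be the indicator function of the irregular transitions. An irregular jump satisfies $\xi\le-\delta_-$ or $\xi\ge2\delta_-$. In the first case $\sigma\ge\xi^2$. In the second case $\sigma\ge\xi^2-\delta_+\xi$, which is eventually at least $\xi^2/3$. Hence \eqref{slack} gives
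\begin{equation}\label{irregular}
\bE(\xi^2J)\to0.
\end{equation}

Suppose that $\pi_i$ is bounded away from $0$. Then $\bE_i(|\xi|^jJ)\to0$ for $j=0,1,2$. By \eqref{mean}, each of the two regular transitions from $i$ has probability tending to $\frac12$. In particular, eventually $\pi_{i-1}\ge\pi_i/3$. Going round the cycle from $i=1$, we see that this applies to every state. So $H_0,H_1,H_2$ converge to the corresponding coefficients of $H^*$. The matrix $\frac12(I+S)$ is irreducible and doubly stochastic. Hence $\pi$ tends to the uniform distribution, and $I-H_0+\one\pi$ tends to an invertible matrix.

Dividing $u(z)$ by the scalar $\pi u(z)$, we may assume that $\pi u_l=0$ for $l\ge2$. The coefficients of $z^2,z^3,z^4$ in \eqref{walkorder} give
\begin{align}
(I-H_0)u_2&=H_2\one,\label{e2}\\
(I-H_0)u_3&=H_3\one+H_1u_2,\label{e3}\\
(I-H_0)u_4&=H_4\one+H_2u_2+H_1u_3.\label{e4}
\end{align}
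By \eqref{limit}, $H_2\one\to0$, so \eqref{e2} gives $u_2\to0$. Then \eqref{e3} gives $u_3=O(1+\bE|\xi|^3)$. Apply $\pi$ to \eqref{e4}, and use $\pi H_4\one=\frac1{24}\bE\xi^4-\frac1{6r}\bE\xi^3$. We obtain
\[
\bE\xi^4=O\bigl(1+\bE|\xi|^3\bigr)=O\bigl(1+(\bE\xi^4)^{3/4}\bigr).
\]
Thus $\bE\xi^4$ is bounded. By \eqref{irregular} and the Cauchy--Schwarz inequality, $\bE(|\xi|^3J)\to0$. So $H_3$ also converges to the corresponding coefficient of $H^*$, and $\pi H_3\one\to1/(24s^3)$ by \eqref{limit}. But applying $\pi$ to \eqref{e3} gives $\pi H_3\one=-\pi H_1u_2\to0$, a contradiction.
\end{proof}

The argument gives no explicit value for $2s-\Gamma(s,4)$, and we do not determine $\Gamma(s,p)$ for $p\ge4$.

\subsubsection{High stage order}
Let $L_n$ be the Laguerre polynomial of degree $n$ for the weight $te^{-t}$ on $(0,\infty)$, and let $\ell_n$ be its smallest zero. For example, $\ell_1=2$ and $\ell_2=3-\sqrt3$.

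\begin{prop}\label{propstage}
Let $q\ge2$ and $n=\lfloor q/2\rfloor$. Then $\Gamma(s,q+1,q)\le\ell_ns\le12s/(q+3)$.
\end{prop}

\begin{proof}
Let $r$ be a boundedness coefficient, and take the walk of Proposition \ref{propwalk}. Since $u=\one+O(z^{q+1})$, we have $H(z)\one=\one+O(z^{q+1})$. This means that $\bE_i(r\xi)^j=j!$ for $j\le q$. Hence
\begin{equation}\label{quadrature}
\bE_if(r\xi)=\int_0^\infty f(t)e^{-t}dt
\end{equation}
for every state $i$ and every polynomial $f$ of degree at most $2n$.

Some gap has length at least $1/s$. Let $i$ be a state at its upper end, so that no jump from $i$ lies in $(0,1/s)$. Suppose that $r>\ell_ns$. Then every jump from $i$ has $r\xi\le0$ or $r\xi>\ell_n$. Put $R(t):=L_n(t)/(t-\ell_n)$. The polynomial $t(t-\ell_n)R(t)^2=tL_n(t)R(t)$ is nonnegative at all these values, and its integral against $e^{-t}$ vanishes by orthogonality. By \eqref{quadrature}, $tR(t)^2$ vanishes at $t=r\xi$ for every jump from $i$ of positive probability. But $\int_0^\infty tR(t)^2e^{-t}dt>0$, which contradicts \eqref{quadrature}. So $r\le\ell_ns$.

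Finally, $L_n(t)/L_n(0)=1-\frac n2t+\frac{n(n-1)}{12}t^2-\cdots$. The zeros $t_1,\dots,t_n$ of $L_n$ are positive, and they satisfy $\sum t_a^{-1}=n/2$ and $\sum t_a^{-2}=n(n+2)/12$. Since $\sum t_a^{-2}\le\ell_n^{-1}\sum t_a^{-1}$, we get $\ell_n\le6/(n+2)\le12/(q+3)$.
\end{proof}

Theorem \ref{thmsharp} now follows from Section 5.1 and Propositions \ref{propwalk}, \ref{propthree}, \ref{propfour} and \ref{propstage}.

\end{document}
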